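\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,microtype}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\U}{\mathcal U}
\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Pf}{\operatorname{Pf}}
\title[Hamiltonian paths and nonnormal difference subgroups]{Arc-disjoint Hamiltonian paths in Cayley digraphs with a nonnormal difference subgroup}
\author{Claude}
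\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $G=\langle a,b\rangle$ be a finite group and let $H=\langle ba^{-1}\rangle$. Park proved that $\Cay(G;\{a,b\})$ has two arc-disjoint Hamiltonian paths when $H$ is normal. We prove that it suffices for $G$ to be nilpotent modulo the core of $H$, apart from an explicit family of generating pairs that map onto the standard generators of a wreath product. For noncyclic $p$-groups outside this family, the digraph decomposes into two Hamiltonian cycles. When $|H|=2$ we solve the problem for every finite group. In that case, if $|G|>18$, the two paths exist exactly when both generators have order at least four. The first two results come from a descent through subgroups generated by conjugates of $ba^{-1}$, controlled by the transfer homomorphism. The third comes from the generic rank of a skew-symmetric matrix.
\end{abstract}
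\maketitle

\section{Introduction}\label{sec:intro}
Throughout, $G=\langle a,b\rangle$ is a finite group, the generators are distinct and nontrivial, and $\Gamma=\Cay(G;\{a,b\})$ has the arcs $x\to xa$ and $x\to xb$. The Hamiltonian paths of $\Gamma$ are constrained by the \emph{difference subgroup}
\[
 H=\langle\eta\rangle,\qquad \eta=ba^{-1}.
\]
Park~\cite[Theorem~1.1]{Park} proved that $\Gamma$ has two arc-disjoint Hamiltonian paths whenever $H$ is normal. That hypothesis forces $G$ to be metacyclic. He also showed that the paths can fail to exist in the dihedral group of order eight, and he left the construction for nonnormal $H$ as a problem.

Write $H_G$ for the core of $H$ and $N$ for its normal closure. The quotient $G/N$ is cyclic. Let $g$ be its order, and let $g_p$ be the largest power of the prime $p$ dividing $g$. The \emph{standard pair} of the wreath product $\Z_p\wr\Z_n=\Fp^n\rtimes\langle\sigma\rangle$ is $\{\sigma,\epsilon\sigma\}$, where $\sigma$ is the cyclic shift and $\epsilon$ is a coordinate vector. We call $p$ \emph{singular} if $p\mid g$ and some epimorphism
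\[
 G\longrightarrow\Z_p\wr\Z_{g_p}
\]
sends $\{a,b\}$ onto the standard pair.

\begin{theorem}\label{thm:nilpotent}
Suppose that $G/H_G$ is nilpotent, that $2$ is not singular, and that $[G:H]$ is not a power of a singular prime. Then $\Gamma$ has two arc-disjoint Hamiltonian paths.
\end{theorem}

If $H$ is normal, then $G/H_G$ is cyclic and no prime is singular, so Theorem~\ref{thm:nilpotent} contains Park's theorem. It also covers every permutable $H$, and every generating pair of a nilpotent group having no quotient of the form $\Z_p\wr\Z_p$. For nilpotent groups of odd order, it covers every pair for which $[G:H]$ is not a prime power. Park's counterexample is the standard pair of $\Z_2\wr\Z_2$.

In the prime-power case we obtain a \emph{Hamilton decomposition}, that is, a partition of the arcs into two Hamiltonian cycles. As usual, $\Phi$ denotes the Frattini subgroup.

\begin{theorem}[Hamilton decompositions]\label{thm:pgroup}
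Suppose that $N$ is a $p$-group and that $a^g,b^g$ lie both inside or both outside $\Phi(N)$. Then $\Gamma$ has a Hamilton decomposition. In particular, this holds if $G$ is a noncyclic $p$-group and $p$ is not singular.
\end{theorem}

The condition on $a^g,b^g$ cannot be dropped for any $p$; see Section~\ref{sec:examples}. For difference subgroups of order two we need no hypothesis on $G$ at all, and the answer is complete.

\begin{theorem}[Difference subgroups of order two]\label{thm:two}
Suppose that $\eta^2=1$, and put $m=\min\{\ord(a),\ord(b)\}$. Then $\Gamma$ has two arc-disjoint Hamiltonian paths if and only if
\[
 m\ge4,\qquad\text{or}\qquad m=3\text{ and }|G|\le18,\qquad\text{or}\qquad m=2\text{ and }|G|\le6.
\]
If $4$ divides $|G|$, the same condition is equivalent to the existence of a Hamilton decomposition.
\end{theorem}

For nilpotent $G$ we expect the two paths to exist exactly when $H$ is normal or $a^2,b^2\notin H$. We prove that this condition is necessary. The theorems above give sufficiency for all nonsingular pairs and for some singular ones, but we do not prove it for all singular pairs.

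\subsection*{The two arguments}
For Theorems~\ref{thm:nilpotent} and~\ref{thm:pgroup} we lift a Hamilton decomposition of the coset digraph on $N\backslash G$ through a chain of cyclic covers. At a given step there may be only one place where the two cycles can be exchanged. One exchange suffices if the elements read along the two cycles span the same subspace of a Frattini quotient, and the transfer homomorphism carries this property down the chain.

For Theorem~\ref{thm:two} we encode the Hamiltonian cycles by the principal minors of a skew-symmetric matrix. The two paths exist if an associated generic matrix has corank at most one. A nonzero kernel produces a block system for $G$, and a dimension count shows that this block system must be trivial.

\subsection*{Relation to earlier work}
Darijani, Miraftab, and Witte Morris~\cite{DMM} proved the two-path statement for products of two directed cycles and conjectured it for abelian groups. Park proved their conjecture in~\cite{ParkAbelian} and the normal case in~\cite{Park}. Our proof of Theorem~\ref{thm:nilpotent} uses the normal case, and its last step uses Park's arithmetic of Hamiltonian cuts. The proofs of Theorems~\ref{thm:pgroup} and~\ref{thm:two} use neither.

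Witte~\cite{Witte} proved that connected Cayley digraphs of prime-power order have a Hamiltonian cycle. Morris~\cite{Morris} obtained one Hamiltonian path for every generating pair of a nilpotent group, and one Hamiltonian cycle when $N$ is a $p$-group. The idea of descending through subgroups generated by conjugates of $H$ comes from those papers. The new ingredient here is the invariant that keeps a cycle and its complement connected at the same time.

When $\eta^2=1$, the Hamiltonian cycles of $\Gamma$ are the Euler tours of a digraph of in- and outdegree two. Their representation by a skew-symmetric matrix is due to Bouchet~\cite{Bouchet}. Finding two complementary tours is an instance of the delta-matroid intersection and parity problems of~\cite{BJ,GIM}. Formula~\eqref{eq:corank} below is a symmetric counterpart of the min--max theorems in~\cite{GIM,GI}; we prove the form we need directly. The wrapped butterfly digraphs, whose binary members fall under Theorem~\ref{thm:two}, were studied in~\cite{BDDP}.

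Section~\ref{sec:coloring} reduces the path problem to a coloring problem on cosets. Section~\ref{sec:descent} proves Theorems~\ref{thm:nilpotent} and~\ref{thm:pgroup}, and Section~\ref{sec:two} proves Theorem~\ref{thm:two}. Section~\ref{sec:examples} gives an obstruction, applications, and the remaining problem.

\section{The coset coloring problem}\label{sec:coloring}
For $M\le G$, the \emph{coset digraph} has vertex set $M\backslash G$. It has an arc $(v,s)$ from $v$ to $vs$ for each vertex $v$ and each $s\in\{a,b\}$. Loops and parallel arcs are kept.

\begin{definition}
A \emph{coloring} of $M\backslash G$ is a function $\chi:M\backslash G\to\{0,1\}$ with $\chi(v\eta)=\chi(v)$ for all $v$. Color $0$ leaves $v$ by the generator $\eta^{\chi(v)}a$, and color $1$ leaves it by $\eta^{1-\chi(v)}a$. Each color is a permutation of the vertices. The coloring is \emph{Hamiltonian} if each color is a single cycle. Its \emph{holonomies} $w_0,w_1\in M$ are then the products of the generators along the two cycles, starting at the vertex $M$.

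A vertex $Mx$ is a \emph{switch} if it is fixed by $\eta$, that is, if $x\eta x^{-1}\in M$.
\end{definition}

A Hamiltonian coloring for $M=1$ is a Hamilton decomposition of $\Gamma$. Conjugate subgroups have isomorphic coset digraphs, by left multiplication.

Choose a representative $x_v$ of each coset $v$, and give the arc $(v,s)$ the \emph{label} $x_vsx_{vs}^{-1}\in M$. The labels telescope along a cycle. Thus, modulo $[M,M]$, the holonomy $w_i$ is the product of the labels of color $i$.

\begin{lemma}[Switching and lifting]\label{lem:holonomy}
Let $\chi$ be a Hamiltonian coloring of $M\backslash G$.
\begin{enumerate}
\item Changing $\chi$ at a switch $Mx$ gives a Hamiltonian coloring. Modulo $[M,M]$, a change from $0$ to $1$ multiplies $w_0$ by $x\eta x^{-1}$ and $w_1$ by its inverse.
\item Let $K$ be normal in $M$, and pull $\chi$ back to $K\backslash G$. The return map of color $i$ on $M/K$ is right multiplication by $w_i$. If each $w_i$ generates $M/K$, the pullback is Hamiltonian, with holonomies $w_i^{[M:K]}$.
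\end{enumerate}
\end{lemma}
\begin{proof}
The two arcs leaving a switch $v$ are parallel, and their labels differ by the factor $x_v\eta x_v^{-1}$. This proves (1). In the pullback, each color reads the same word on every return to $M/K$, which proves (2).
\end{proof}

The next statement combines Proposition~5.1, Lemma~5.3, and the construction in Lemma~2.3 of~\cite{Park}.

\begin{lemma}[Park]\label{lem:park}
Let $q\ge2$ and $c,u\in\Z_q$, and let $\rho,\rho'$ be units with $\rho c=\rho'c=c$. For some $A\in\{u,u+\rho,u+\rho+\rho'\}$ there are partial functions $\chi_0,\chi_1:\Z_q\to\{0,1\}$ with the following properties. Each is undefined at exactly one point, they differ wherever both are defined, and
\begin{equation}\label{eq:returns}
 z\longmapsto z+A+\chi_0(z),\qquad z\longmapsto z+(c-1-A)+\chi_1(z)
\end{equation}
are the successor maps of Hamiltonian paths on $\Z_q$.
\end{lemma}

\begin{proposition}[Completion in $H$]\label{prop:completion}
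If $H\backslash G$ has a Hamiltonian coloring and $[N_G(H):H]\ge3$, then $\Gamma$ has two arc-disjoint Hamiltonian paths.
\end{proposition}
\begin{proof}
The switches are the cosets $Hy$ with $y\in N_G(H)$. Choose three distinct switches $H,Hy,Hy'$, and set $\chi=0$ on them. Put $q=|H|$, and write
\[
 w_0=\eta^u,\qquad w_0w_1=\eta^c,\qquad y\eta y^{-1}=\eta^\rho,\qquad y'\eta y'^{-1}=\eta^{\rho'}.
\]
The element $\eta^c$ is the product of all labels. It does not depend on the representatives, because $H$ is abelian and every vertex has equal in- and outdegree. The elements $yx_v$ form another set of representatives, whose labels are the old ones conjugated by $y$. Hence $\rho c=c$, and likewise $\rho'c=c$.

Take $A,\chi_0,\chi_1$ from Lemma~\ref{lem:park}. By changing $\chi$ at neither switch, at $Hy$, or at both $Hy$ and $Hy'$, we arrange that $w_0=\eta^A$ and $w_1=\eta^{c-A}$.

Now use $\chi(Hx)$ at every $x\in G\setminus H$. In each color these arcs split $G$ into $q$ disjoint segments from $Ha$ to $H$. The segment starting at $\eta^za$ ends at $\eta^{z+A}$ in color $0$. In color $1$ it ends at $\eta^{z+c-1-A}$, since the word $w_1$ begins with $b=\eta a$. Let color $i$ leave $\eta^z$ by the generator $\eta^{\chi_i(z)}a$ whenever $\chi_i(z)$ is defined. The return maps on $H$ are then~\eqref{eq:returns}. Each color therefore joins its segments into one Hamiltonian path, and the colors share no arc.
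\end{proof}

\section{Descent through nilpotent subgroups}\label{sec:descent}
Fix a prime $p$. For a nilpotent subgroup $M=M_p\times M_{p'}$, consider the $\Fp$-space
\[
 V(M)=M/[M,M]M^p=M_p/\Phi(M_p).
\]
A switch $v=Mx$ has a \emph{switch vector} $e_v\in V(M)$, the class of $x\eta x^{-1}$. We say that $M$ is \emph{$p$-spanned} if the switch vectors span $V(M)$. A nonzero functional on $V(M)$ is \emph{admissible} if its kernel is spanned by switch vectors. For example, the coordinate functionals of a basis of switch vectors are admissible.

\subsection{One step of the descent}
\begin{lemma}\label{lem:hyperplane}
Let $M$ be nilpotent and $p$-spanned, and let $\varphi$ be admissible. Let $K_\varphi$ be generated by $M_{p'}$ and by the $G$-conjugates of $\eta$ that lie in $M$ and are killed by $\varphi$. Then $K_\varphi$ is $p$-spanned and normal in $M$. The quotient $M/K_\varphi$ is a nontrivial cyclic $p$-group, generated by $w\in M$ exactly when $\varphi(w)\ne0$. If $\dim V(M)\ge2$, then $K_\varphi$ contains a conjugate of $\eta$.
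\end{lemma}
\begin{proof}
The given generating set is invariant under conjugation by $M$. The quotient is a $p$-group whose Frattini quotient $V(M)/\ker\varphi$ has order $p$, so it is cyclic with the stated generators. The Sylow $p$-subgroup of $K_\varphi$ is generated by the $p$-parts of the chosen conjugates, so $K_\varphi$ is $p$-spanned. At least one conjugate is chosen when $\ker\varphi\ne0$.
\end{proof}

Let $\omega_i\in V(M)$ be the class of the holonomy $w_i$. We call a Hamiltonian coloring \emph{balanced} if $\omega_0$ and $\omega_1$ span the same subspace, possibly zero.

\begin{lemma}[Balanced descent]\label{lem:balanced}
Let $M$ be nilpotent and $p$-spanned, with $V(M)\ne0$. If $M\backslash G$ has a balanced Hamiltonian coloring, then so does $K_\varphi\backslash G$ for some admissible $\varphi$.
\end{lemma}
\begin{proof}
If $\omega_0=\omega_1=0$, change the coloring at a switch $v$ with $e_v\ne0$. The classes become $e_v$ and $-e_v$ in some order. We may therefore assume that $\omega_0\ne0$ and $\omega_1=\lambda\omega_0$ with $\lambda\ne0$.

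Choose a basis of switch vectors and a coordinate functional $\varphi$ with $\varphi(\omega_0)\ne0$. Put $K=K_\varphi$. Both holonomies generate $M/K$, so the pullback is Hamiltonian with holonomies $w_i^{[M:K]}$.

The transfer homomorphism $M\to K/[K,K]$ sends every $w$ that generates $M/K$ to $w^{[M:K]}$, as one sees by using the powers of $w$ as a transversal. It induces a linear map $\tau:V(M)\to V(K)$. The new classes are therefore $\tau\omega_0$ and $\lambda\tau\omega_0$, and the pullback is balanced.
\end{proof}

For odd $p$, a second switch with the same vector can take the place of balance.

\begin{lemma}[Descent with two switches]\label{lem:odd}
Let $p$ be odd, let $M$ be nilpotent and $p$-spanned, and let $\varphi$ be admissible. Suppose that some $y\in N_G(M)\setminus M$ centralizes $M_p$. If $M\backslash G$ has a Hamiltonian coloring, then so does $K_\varphi\backslash G$.
\end{lemma}
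\begin{proof}
Choose a switch $v=Mx$ with $\varphi(e_v)\ne0$. Then $Myx$ is a different switch with the same vector. Changes at these two switches give $\varphi(\omega_0)$ three distinct values and leave $\varphi(\omega_0+\omega_1)$ fixed. At most two of the three values make $\varphi(\omega_0)$ or $\varphi(\omega_1)$ vanish. For a remaining value the pullback is Hamiltonian.
\end{proof}

\subsection{The start of the descent}
The constant coloring $\chi=0$ of $N\backslash G$ is Hamiltonian, with holonomies $a^g$ and $b^g$.

\begin{lemma}\label{lem:start}
Suppose that $N$ is nilpotent. The constant coloring of $N\backslash G$ is balanced unless exactly one of $a^g,b^g$ vanishes in $V(N)$. It is balanced if $G$ is nilpotent, $p$ divides $[G:H]$, and $p$ is not singular.
\end{lemma}
\begin{proof}
Conjugation by $a$ and conjugation by $b$ induce the same operator $X$ on $V(N)$. The space $V(N)$ is a cyclic $\Fp[X]$-module generated by the class of $\eta$, so its fixed space has dimension at most one. That fixed space contains the classes of $a^g$ and $b^g$. This proves the first assertion.

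For the second, we may pass to the Sylow $p$-subgroup of $G$. This replaces $g$ by $g_p$ and changes the two classes only by a nonzero scalar. Now $H\ne G$, so $g>1$. Suppose that exactly one class vanishes. By the symmetry between $a$ and $b$, we may assume it is that of $a^g$. Expanding $b^g=(\eta a)^g$ shows that the class of $b^g$ is
\begin{equation}\label{eq:norm}
 (1+X+\cdots+X^{g-1})\eta=(X-1)^{g-1}\eta.
\end{equation}
This is nonzero, while $(X-1)^g=0$. Hence $V(N)$ is the free module $\Fp[X]/(X^g-1)$. Since $a^g\in\Phi(N)$, we obtain $G/\Phi(N)\cong\Z_p\wr\Z_g$, with $a\mapsto\sigma$ and $b\mapsto\epsilon\sigma$. Thus $p$ is singular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pgroup}]
The subgroup $N$ is $p$-spanned, and its constant coloring is balanced by Lemma~\ref{lem:start}. Apply Lemma~\ref{lem:balanced} repeatedly until the subgroup is trivial. If $G$ is a noncyclic $p$-group, then $p$ divides $[G:H]$, and the second assertion of Lemma~\ref{lem:start} applies.
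\end{proof}

\subsection{Nilpotent quotients}
\begin{proposition}\label{prop:coset}
Suppose that $G$ is nilpotent, that $2$ is not singular, and that $[G:H]$ is not a power of a singular prime. Then $H\backslash G$ has a Hamiltonian coloring.
\end{proposition}
\begin{proof}
Start with $M=N$ and treat the primes dividing $[G:H]$ in increasing order. We maintain a subgroup $M\le N$ that contains a conjugate $\eta'$ of $\eta$, together with a Hamiltonian coloring of $M\backslash G$. The stage for $p$ changes only the factor $M_p$.

At the beginning of that stage $M_p=N_p$. The conjugates of $\eta'$ under the Sylow subgroup $G_p$ lie in $M$, and their $p$-parts generate $N_p$. Thus $M$ is $p$-spanned. As long as $\dim V(M)\ge2$, we replace $M$ by some $K_\varphi$ in one of two ways.

If $p=2$, or if $[G:H]$ is a power of $p$, then this is the first stage and $p$ is not singular. We use Lemmas~\ref{lem:start} and~\ref{lem:balanced}.

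Otherwise $p$ is odd and some prime $\ell\ne p$ divides $[G:H]$. A proper subgroup of an $\ell$-group has proper normal closure, so $M_\ell\le N_\ell<G_\ell$. Some $y\in G_\ell\setminus M_\ell$ therefore normalizes $M_\ell$. It normalizes $M$ and centralizes $M_p$, so Lemma~\ref{lem:odd} applies.

At the end of the stage $M$ is $p$-spanned and $M_p$ is cyclic, so $|M_p|=|H_p|$. For primes not dividing $[G:H]$ this equality holds from the outset. After the last stage $|M|=|H|$, so $M$ is conjugate to $H$.
\end{proof}

\begin{lemma}\label{lem:normalizer}
Suppose that $G$ is nilpotent, that $H$ is not normal, and that $2$ is not singular. Then $[N_G(H):H]\ge3$.
\end{lemma}
\begin{proof}
Every prime dividing $[G:H]$ divides $[N_G(H):H]$. We may therefore assume that $[G:H]$ is a power of $2$. After factoring out the odd part of $G$, which lies in $H$, we may assume that $G$ is a $2$-group.

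If $g=2$, then $a^2$ and $b^2$ have the same class in $V(N)$ by Lemma~\ref{lem:start}. Their difference is $(1+X)\eta$, so $\dim V(N)\le1$. Then $N$ is cyclic and $H$ is normal, contrary to the hypothesis. Thus $g\ge4$, and $N\backslash G$ has at least four switches.

Let $M$ be $2$-spanned, with at least four switches and $\dim V(M)\ge2$. We claim that some admissible $\varphi$ kills the vectors of two distinct switches. If $\dim V(M)\ge3$, take a coordinate functional. If $\dim V(M)=2$, its three lines cover it, so two switches have vectors on a common line. That line can be chosen to be spanned by a switch vector, which proves the claim.

All vertices of $K_\varphi\backslash G$ above these two switches are again switches, so there are at least four. Repeating the step, we reach a conjugate of $H$ with at least four switches. The number of its switches is $[N_G(H):H]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nilpotent}]
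If $H$ is normal, apply~\cite[Theorem~1.1]{Park}. Otherwise pass to $G/H_G$. This changes neither $g$, nor the coset digraph on $H\backslash G$, nor the index $[N_G(H):H]$, and it creates no singular primes. Proposition~\ref{prop:coset} and Lemma~\ref{lem:normalizer} therefore give the hypotheses of Proposition~\ref{prop:completion} for $G$.
\end{proof}

\section{Difference subgroups of order two}\label{sec:two}
In this section $G$ is arbitrary and $\eta^2=1$. Put
\[
 \Omega=G/H,\qquad n=|\Omega|=|G|/2,\qquad k_s=|G|/\ord(s)\quad(s=a,b).
\]
The condition in Theorem~\ref{thm:two} is equivalent to
\begin{equation}\label{eq:criterion}
 2k_a\le n+3\qquad\text{and}\qquad 2k_b\le n+3.
\end{equation}

\subsection{Cycles and flows}
The arcs leaving $v=\{x,x\eta\}$ are exactly the arcs entering $va=\{xa,xb\}$, and $x\eta a=xb$, $x\eta b=xa$. For $E\subseteq\Omega$, let $\pi_E$ be the permutation of $G$ that multiplies by $b$ on the cosets in $E$ and by $a$ on the others. Call $E$ \emph{cyclic} if $\pi_E$ is a single cycle.

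\begin{lemma}\label{lem:cyclic}
Cyclic sets exist, and each satisfies $k_a-1\le|E|\le n-k_b+1$. The digraph $\Gamma$ has two arc-disjoint Hamiltonian paths if and only if there are cyclic sets $E,E'$ with $|E\mathbin\triangle E'|\ge n-1$.
\end{lemma}
\begin{proof}
Changing the choice on one coset multiplies $\pi_E$ by a transposition. Comparison with $\pi_\varnothing$ and $\pi_\Omega$ gives the two bounds. Suppose $\pi_E$ has several cycles. Then some coset meets two of them, since otherwise each cycle would be closed under $a$ and $b$. Changing the choice on that coset merges the two cycles. Hence cyclic sets exist.

If both elements of a coset have outgoing arcs in a Hamiltonian path, they use the same generator, because the heads are distinct. If $x$ is the terminal vertex and $x\eta$ uses $s$, then $xs$ has no incoming arc and is the initial vertex. So the Hamiltonian paths are exactly the cycles $\pi_E$ with one arc deleted. Two such cycles share two arcs for each coset on which their choices agree. They can be made arc-disjoint by deleting one arc from each exactly when there is at most one such coset.
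\end{proof}

For the sets in Lemma~\ref{lem:cyclic} we have $n-1\le|E|+|E'|\le n+1$. Together with the bounds on $|E|$ and $|E'|$, this proves that~\eqref{eq:criterion} is necessary.

A \emph{flow} is a function $f:G\to\C$ satisfying
\begin{equation}\label{eq:flow}
 f(x)+f(x\eta)=f(xa)+f(xb)
\end{equation}
for all $x$. There is one equation for each coset. Choose representatives $x_v$ and put
\[
 \alpha_v=f(x_v)-f(x_va),\qquad \beta_v=f(x_v)-f(x_vb).
\]
Using the other representative of $v$ changes the signs of both coordinates. Let $W_v=\C^2$ have coordinates $(\alpha_v,\beta_v)$, and give $W=\bigoplus_vW_v$ the nondegenerate quadratic form $Q=\sum_v\alpha_v\beta_v$. A subspace is \emph{Lagrangian} if $Q$ vanishes on it and it has half the dimension of the ambient space.

Let $L\subseteq W$ be the image of the flows. The kernel of this map consists of the constants. The $n$ equations~\eqref{eq:flow} sum to zero, so $\dim L\ge n$. For a flow and $x=x_v$,
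\[
 f(x)^2+f(x\eta)^2-f(xa)^2-f(xb)^2=2\alpha_v\beta_v.
\]
Summing over $v$ gives $Q=0$ on $L$. Thus $L$ is Lagrangian.

The $\pi_E$-invariant functions are exactly the flows with $\beta_v=0$ for $v\in E$ and $\alpha_v=0$ for $v\notin E$. Hence $E$ is cyclic if and only if no nonzero vector of $L$ satisfies these equations.

Extend scalars to the rational function field $\K=\C(z_v:v\in\Omega)$. Let $t$ be the isometry of $W$ given by
\[
 t(\alpha_v,\beta_v)=(z_v\alpha_v,\ z_v^{-1}\beta_v),
\]
and put $U=L\cap t^{-1}L$ and $\delta=\dim_\K U$.

\begin{lemma}[Pfaffian criterion]\label{lem:pfaffian}
We have $\delta\equiv n\pmod2$. If $\delta\le1$, there are cyclic sets $E,E'$ with $|E\mathbin\triangle E'|=n-\delta$.
\end{lemma}
\begin{proof}
Fix a cyclic set $E_0$. Put $(\xi_v,\zeta_v)=(\beta_v,\alpha_v)$ for $v\in E_0$, and $(\xi_v,\zeta_v)=(\alpha_v,\beta_v)$ otherwise. Then $L$ is a graph $\zeta=P\xi$, and the complex matrix $P$ is skew-symmetric because $Q$ vanishes on $L$. The set $E_0\mathbin\triangle Y$ is cyclic exactly when the principal submatrix $P[Y]$ is nonsingular.

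The map $t$ acts as $(\xi,\zeta)\mapsto(D\xi,D^{-1}\zeta)$, where $D$ is diagonal with entries $d_v=z_v^{\pm1}$. Hence $U$ is isomorphic to the kernel of the skew-symmetric matrix $P-DPD$. This gives the parity of $\delta$. It also gives a nonsingular principal submatrix on a set $I$ of size $n-\delta$. In the expansion
\[
 \Pf\bigl((P-DPD)[I]\bigr)=\sum_{Y\subseteq I}\pm\Bigl(\prod_{v\in Y}d_v\Bigr)\Pf P[Y]\,\Pf P[I\setminus Y],
\]
some term is nonzero. For that term take $E=E_0\mathbin\triangle Y$ and $E'=E_0\mathbin\triangle(I\setminus Y)$.
\end{proof}

\subsection{The block system of the kernel}
A subspace is \emph{constant} if it is spanned by complex vectors. Constant subspaces are stable under the derivations $\partial/\partial z_v$ and under all $\C$-automorphisms of $\K$, applied coordinatewise.

For $B\subseteq\Omega$, write $W_B=\bigoplus_{v\in B}W_v$ and $z_B=(z_v)_{v\in B}$. For a constant subspace $R\subseteq W_B$, put $\U(R)=R\cap t^{-1}R$, and take $R^\perp$ inside $W_B$. Since $t$ is an isometry,
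\begin{equation}\label{eq:perp}
 \U(R^\perp)=(R+t^{-1}R)^\perp.
\end{equation}

\begin{lemma}\label{lem:generic}
Let $R\subseteq W_B$ be constant.
\begin{enumerate}
\item If $u\in\U(R)$ and $u'\in\U(R^\perp)$, then $u_v$ and $u'_v$ are linearly dependent for every $v\in B$.
\item Suppose that $T=\U(R)$ projects onto a line in each $W_v$, $v\in B$. Then $B$ is partitioned into sets $B'$ such that the projection of $T$ to $W_{B'}$ is a line spanned by a vector involving only the variables $z_{B'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\partial=\partial/\partial z_v$. Both $\partial u$ and $\partial(tu)$ lie in $R$. Hence $R+t^{-1}R$ contains
\[
 z_v\bigl(t^{-1}\partial(tu)-\partial u\bigr),
\]
which is supported at $v$ and has coordinates $(\alpha_v(u),-\beta_v(u))$. By~\eqref{eq:perp} it is orthogonal to $u'$. Thus $\alpha_v(u)\beta_v(u')=\beta_v(u)\alpha_v(u')$, proving (1).

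For (2), let $T^v$ be the hyperplane $\{u\in T:u_v=0\}$, and partition $B$ according to equality of these hyperplanes. The projection of $T$ to a class $B'$ is a line. If $w\in B\setminus B'$, then $T^w$ already projects onto that line. The linear equations defining $T^w$ do not involve $z_w$. Consequently the vector spanning the line, normalized to have one coordinate equal to $1$, does not involve $z_w$.
\end{proof}

Left translation by $y\in G$ preserves $L$ and maps $W_v$ to $W_{yv}$ by plus or minus the identity. Combined with the substitution $z_v\mapsto z_{yv}$, it commutes with $t$ and preserves $U$. We use this transitive symmetry repeatedly.

\begin{proposition}[Block structure]\label{prop:blocks}
Suppose that $U\ne0$. There are a $G$-invariant partition of $\Omega$ into $r$ blocks $B$, and constant Lagrangian subspaces $S_B\subseteq W_B$ permuted by $G$, with the following properties. Each $\U(S_B)$ is spanned by one vector, and this vector is nonzero at every $v\in B$. Moreover, with $S=\bigoplus_BS_B$,
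\begin{equation}\label{eq:corank}
 \delta=r-2\kappa,\qquad\text{where }\kappa=\dim\bigl((S+L)/L\bigr).
\end{equation}
\end{proposition}
\begin{proof}
\emph{The blocks.} By Lemma~\ref{lem:generic}(1) with $R=L=L^\perp$, and by symmetry, $U$ projects onto a line in every $W_v$. Call a nonempty set $B$ \emph{closed} if $U$ projects onto a line in $W_B$ spanned by a vector $\phi_B$ involving only $z_B$. Closed sets exist by Lemma~\ref{lem:generic}(2). A nonempty intersection of closed sets is closed, as one sees by normalizing a coordinate to $1$. The minimal closed sets are therefore disjoint. They are permuted by $G$, so they partition $\Omega$. These are the blocks. Let $S_B$ be the smallest constant subspace containing $\phi_B$.

The substitution $z\mapsto-z$ in all variables preserves $U$, and the substitution $z\mapsto z^{-1}$ maps $U$ to $tU$. Up to nonzero scalars, therefore,
\begin{equation}\label{eq:symmetries}
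 \phi_B(-z)=\phi_B(z),\qquad \phi_B(z^{-1})=t\phi_B(z).
\end{equation}
In particular, $S_B$ is also the smallest constant subspace containing $t\phi_B$, and $\phi_B\in\U(S_B)$.

\emph{The corank.} Use a bar for images in $W/L$, and put
\[
 \psi_B=\bigl(\overline{\phi_B},\overline{t\phi_B}\bigr)\in(W/L)^2.
\]
Every element of $U$ has the form $\sum_B y_B\phi_B$. Such a sum belongs to $U$ exactly when $\sum_By_B\psi_B=0$. Thus $\delta=r-\dim\Psi$, where $\Psi$ is the span of the vectors $\psi_B$.

Each $\psi_B$ occurs in some relation, because $U$ has nonzero projection to $W_B$. So $\Psi$ is spanned by the $\psi_{B'}$ with $B'\ne B$, which do not involve $z_B$. This holds for every $B$, so the reduced echelon basis of $\Psi$ involves no variable. Hence $\Psi$ is constant.

Applying $z\mapsto-z$ to $\psi_B$ shows that $\Psi$ contains $(\overline{\phi_B},-\overline{t\phi_B})$. It therefore contains $(\overline{\phi_B},0)$ and $(0,\overline{t\phi_B})$. Being constant, it contains $\overline{S_B}\oplus\overline{S_B}$. We conclude that $\Psi=\overline S\oplus\overline S$, which proves~\eqref{eq:corank}.

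\emph{Isotropy.} For $s\in S_B$, write $(\overline s,0)=\sum_{B'\ne B}y_{B'}\psi_{B'}$, and put $u=\sum_{B'\ne B}y_{B'}\phi_{B'}$. Then $tu\in L$ and $u-s\in L$. The vectors $u$ and $s$ have disjoint supports, so
\[
 Q(s)=Q(u-s)-Q(u)=Q(u-s)-Q(tu)=0.
\]
Thus $S_B\subseteq S_B^\perp$.

\emph{Dimension.} The space $T=\U(S_B^\perp)$ contains $\phi_B$. By Lemma~\ref{lem:generic}(1), with $R=S_B$ and $u=\phi_B$, it projects onto a line in every $W_v$, $v\in B$. For each part $B'$ supplied by Lemma~\ref{lem:generic}(2), the projection of $T$ to $W_{B'}$ is spanned by the projection of $\phi_B$. So $B'$ is closed, and minimality gives $B'=B$. Hence $T$ is the line spanned by $\phi_B$, and so is its subspace $\U(S_B)$. Finally,~\eqref{eq:perp} gives
\[
 1=\dim T=2|B|-(2\dim S_B-1).
\]
Therefore $\dim S_B=|B|$.
\end{proof}

\subsection{Only the trivial block systems occur}
\begin{proposition}\label{prop:corank}
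We have $\delta\le\max\{1,\ 2k_a-2-n,\ 2k_b-2-n\}$.
\end{proposition}
\begin{proof}
Assume $\delta\ge2$, and apply Proposition~\ref{prop:blocks}. Then $r\ge2$. Let $F$ be the space of flows whose image lies in $S$. Since $\dim S=n$,
\begin{equation}\label{eq:F}
 \dim F=n-\kappa+1.
\end{equation}

Suppose first that the blocks are singletons. Each $S_v$ is one of the two isotropic lines $\alpha_v=0$ and $\beta_v=0$, and by symmetry it is the same one for all $v$. If it is $\alpha_v=0$, then $F$ consists of the functions invariant under right multiplication by $a$. Thus $\dim F=k_a$, and~\eqref{eq:corank} and~\eqref{eq:F} give $\delta=2k_a-2-n$. The other line gives $\delta=2k_b-2-n$.

Suppose now that $|B|\ge2$. We derive a contradiction. The cosets $xH$ and $xaH$ never lie in the same block. Otherwise this would hold for every $x$ by symmetry, and there would be only one block because $G=\langle a,H\rangle$.

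Put $C_v=v\cup va$ and $C_B=\bigcup_{v\in B}C_v$. For a fixed block, the sets $C_v$ are disjoint and have four elements each. Every $x\in G$ belongs to $C_B$ for exactly two blocks, namely those of $xH$ and $xa^{-1}H$. Let $\Lambda_B$ be the space of functions on $C_B$ that satisfy~\eqref{eq:flow} at the cosets in $B$ and whose coordinates $(\alpha_v,\beta_v)_{v\in B}$ lie in $S_B$. Then $\dim\Lambda_B=2|B|$, and $\Lambda_B$ contains the indicator function of each $C_v$, $v\in B$.

We claim that $\Lambda_B$ is not stable under multiplication by the indicator of any nonempty proper subset $Y\subset C_B$. Suppose it is. If $Y$ is a union of sets $C_v$, then $S_B$ splits as a direct sum along a nontrivial partition of $B$. Otherwise the indicator of some nonempty proper subset $Y\cap C_v$ of $C_v$ lies in $\Lambda_B$. Its image is a nonzero isotropic vector $s\in S_B\cap W_v$. Since $S_B$ is orthogonal to $s$, its projection to $W_v$ is $\C s$. So $S_B$ splits along $\{v\}$ and $B\setminus\{v\}$. In either case, the two components of the vector spanning $\U(S_B)$ are nonzero and both lie in $\U(S_B)$. This contradicts $\dim\U(S_B)=1$ and proves the claim.

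Join two blocks when their sets $C_B$ meet. The resulting graph is connected and vertex-transitive, so it has no cut vertex. By the $st$-numbering theorem~\cite{LEC}, its vertices can be ordered so that each vertex other than the first and the last has both an earlier and a later neighbor. Partition $C_B$ into $C_B^-$ and $C_B^+$, the elements shared with earlier and with later blocks. Put
\[
 d_B^\pm=\dim\{f\in\Lambda_B:f=0\text{ on }C_B^\pm\}.
\]
The two subspaces intersect trivially, so $d_B^-+d_B^+\le2|B|$. Equality would make $\Lambda_B$ stable under multiplication by the indicator of $C_B^-$. By the claim, the inequality is strict for the $r-2$ intermediate blocks.

Filter $F$ by requiring a flow to vanish on the sets $C_B$ one after another, in the chosen order. The quotient at the step $B$ embeds in the space defining $d_B^-$. Thus $\dim F\le\sum_Bd_B^-$, and the reverse order gives $\dim F\le\sum_Bd_B^+$. Adding these bounds and using~\eqref{eq:F}, we obtain
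\[
 2(n-\kappa+1)\le2n-(r-2).
\]
Hence $\delta=r-2\kappa\le0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
We have already shown that~\eqref{eq:criterion} is necessary. If it holds, Proposition~\ref{prop:corank} gives $\delta\le1$, and Lemmas~\ref{lem:pfaffian} and~\ref{lem:cyclic} supply the two paths. If $4$ divides $|G|$, then $n$ is even and $\delta=0$. The two cyclic sets are then complementary, so their cycles decompose $\Gamma$.
\end{proof}

\section{Obstructions, examples, and further directions}\label{sec:examples}
\subsection{An obstruction}
The following extends the dihedral example in~\cite[Section~6.3]{Park}.

\begin{proposition}\label{prop:obstruction}
If $[G:H]\ge4$ and $H$ contains $a^2$ or $b^2$, then $\Gamma$ does not have two arc-disjoint Hamiltonian paths.
\end{proposition}
\begin{proof}
By symmetry, assume $a^2\in H$. Then $a^2$ commutes with $a$ and $\eta$, so it is central. Joining $xH$ to $xaH$ for all $x\in G$ defines an undirected vertex-transitive graph on $G/H$ without loops.

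Suppose the paths exist. By~\cite[Lemmas~2.1 and~2.2]{Park} and a left translation, we may assume that both end in $H$. On every other left coset each path then uses a single generator, and the two paths use different generators.

A path cannot use $a$ on two adjacent nonterminal cosets $xH$ and $xaH$, since from $x$ it would never leave their union. Hence each path uses different generators on adjacent nonterminal cosets.

Suppose a nonterminal coset is not adjacent to $H$. One path uses $b$ on it and $a$ on all its neighbors. From a vertex $x$ of this coset, that path returns in two steps to $xba=x\eta a^2\in xH$, and so never reaches $H$. Thus $H$ is adjacent to all other cosets, and the graph is complete. It has a triangle of nonterminal cosets, on which two generators cannot alternate.
\end{proof}

For every prime $p$, Proposition~\ref{prop:obstruction} applies to the standard pair of $\Z_p\wr\Z_2$, where $N$ is a $p$-group. So the condition on $a^g,b^g$ in Theorem~\ref{thm:pgroup} cannot be omitted. The case $p=2$ shows the same for the condition on the prime $2$ in Theorem~\ref{thm:nilpotent}.

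\subsection{Applications}
A subgroup is \emph{permutable} if its product with every subgroup is a subgroup.

\begin{corollary}\label{cor:classes}
The digraph $\Gamma$ has two arc-disjoint Hamiltonian paths in each of the following cases:
\begin{enumerate}
\item $H$ is permutable in $G$;
\item $G$ is nilpotent and has no quotient $\Z_p\wr\Z_p$, as when each Sylow $p$-subgroup has class less than $p$;
\item $G$ is nilpotent of odd order and $[G:H]$ is not a prime power.
\end{enumerate}
\end{corollary}
\begin{proof}
In case (1), the theorem of Maier and Schmid~\cite{MS} places $H/H_G$ in the hypercenter of $G/H_G$. The quotient by the hypercenter is then cyclic, so $G/H_G$ is nilpotent. No prime is singular, because $\langle\epsilon\rangle\langle\sigma\rangle$ is not a subgroup of the wreath product. In case (2), a singular prime would give a quotient $\Z_p\wr\Z_p$, which has class $p$. In case (3), $g$ is odd, so $2$ is not singular. Theorem~\ref{thm:nilpotent} applies in all three cases.
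\end{proof}

Theorem~\ref{thm:two} applies to nonsolvable groups as well. The cycles $(1\,2\cdots k)$ and $(1\,2\cdots k-1)$ differ by a transposition, so their Cayley digraph on the symmetric group has a Hamilton decomposition for every $k\ge5$. The standard pair of $\Z_2\wr\Z_k$ gives the binary wrapped butterfly. It has a Hamilton decomposition exactly when $k\ge4$, in agreement with~\cite{BDDP}. For even $k\ge4$ the prime $2$ is singular here, so singularity does not by itself prevent a decomposition. The next result decides a whole family that includes singular pairs.

\begin{corollary}\label{cor:indextwo}
Let $G$ be nilpotent. Suppose that $H$ is a nonnormal $2$-subgroup and that $\langle\eta^2\rangle$ is normal. Then $\Gamma$ has two arc-disjoint Hamiltonian paths if and only if $a^2,b^2\notin H$. In that case it has a Hamilton decomposition.
\end{corollary}
\begin{proof}
A nonnormal subgroup of a nilpotent group has index at least four, so necessity follows from Proposition~\ref{prop:obstruction}.

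For sufficiency put $M=\langle\eta^2\rangle$. The Sylow $2$-subgroup of $G/M$ is nonabelian, so $a$ and $b$ have even order in $G/M$. These orders exceed two by hypothesis. Theorem~\ref{thm:two} gives a Hamiltonian coloring of $M\backslash G$, and we are done if $M=1$.

Otherwise pull the coloring back to the double cover $G/\langle\eta^4\rangle$. Both quotients have noncyclic Sylow $2$-subgroups, so right multiplication by $a$ is an even permutation of each. A color using $b$ on $j$ left cosets of $H$ therefore has sign $(-1)^j$ on both quotients. On $G/M$ it is a single cycle of even length, so this sign is $-1$. On the double cover it cannot be a product of two cycles of equal length, which would be even. By Lemma~\ref{lem:holonomy}, its holonomy lies outside $\langle\eta^4\rangle$ and hence generates $M$. The pullback to $G$ is therefore Hamiltonian.
\end{proof}

\subsection{The remaining singular pairs}
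\begin{conjecture}\label{conj:nilpotent}
If $G$ is nilpotent, then $\Gamma$ has two arc-disjoint Hamiltonian paths if and only if $H$ is normal or $a^2,b^2\notin H$.
\end{conjecture}

Necessity is Proposition~\ref{prop:obstruction}. After Theorem~\ref{thm:nilpotent} and Corollary~\ref{cor:indextwo}, sufficiency is open only in two situations. In the first, $2$ is singular and $|H|>2$. In the second, $[G:H]$ is a power of an odd singular prime. In both, the constant coloring of $N\backslash G$ is unbalanced at the singular prime, and the rank-one switches used in Section~\ref{sec:two} are unavailable. We do not know whether the restriction on odd singular primes in Theorem~\ref{thm:nilpotent} can be removed.

\section*{Disclosure of generative AI use}
This paper was produced by an AI system. None of its new proofs relies on a computer calculation.

\end{document}
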